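# A SHORT PROOF OF THE STRUCTURE THEOREM FOR MODULES OVER IWASAWA ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Introduction**

Fix a prime number $p$. The Iwasawa algebra of a compact $p$-adic Lie group $G$ is the ring

$$\Lambda(G)=\varprojlim_H \mathbb{Z}_p[G/H],$$

the limit being taken over the open normal subgroups $H$. For $G=\mathbb{Z}_p^d$, it has been known since Iwasawa and Serre that a finitely generated torsion $\Lambda(G)$-module is a direct sum of cyclic modules up to pseudo-null modules [B-CA, Chap. VII, §4.4]. For non-commutative $G$, Venjakob [Ven] introduced pseudo-null modules and treated the modules killed by a power of $p$, and Howson [Ho] studied those which are torsion over the centre. The general result is due to Coates, Schneider and Sujatha [CSS] (see also [Co]).

**Structure Theorem:** *Suppose that the compact $p$-adic Lie group $G$ is $p$-valued. Let $M$ be a finitely generated torsion left $\Lambda(G)$-module, with largest pseudo-null submodule $M_{\mathrm o}$. Then, for suitable non-zero left ideals $L_1,\dots,L_m$ of $\Lambda(G)$, there is an injective homomorphism*

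$$\bigoplus_{i=1}^m \Lambda(G)/L_i\longrightarrow M/M_{\mathrm o}$$

*whose cokernel is pseudo-null.*

Two proofs are given in [CSS]. One rests on Chamarie's theory of modules over maximal orders [Ch]. The other, which is the simplest known to us, uses the theory of Zariskian filtrations [LVO]. It attaches an Ore set to $M$, and shows by means of [Li] that the localized ring is a Zariski ring and then a principal ideal domain. It applies the structure theorem over non-commutative principal ideal domains [Ja], and returns to $\Lambda(G)$ by comparing the grade of a filtered module with that of its graded module.

The proof below needs none of these results. It stays inside the category of $\Lambda(G)$-modules, and the only modules it filters are ideals. Beyond textbook algebra, it quotes only Lazard's description of the graded ring of $\Lambda(G)$, from which both earlier proofs also start.

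The main observation, made in §2, is that *an essential extension of a cyclic module is cyclic up to a pseudo-null module*, because it is a quotient of a left ideal. The theorem follows from this by one noetherian induction. The argument uses a single property (P) of the ring, formulated in §1, which says roughly that left ideals are principal as far as any one torsion module can detect. In §3 we verify (P) for a class of filtered rings by a computation with leading terms, and in §4 we specialize to $\Lambda(G)$.

Several ingredients have older sources. The pattern of §2 is suggested by Baer's criterion and by the familiar splitting of a cyclic subgroup of maximal order from a finite abelian group. Cyclic decompositions over Dedekind prime rings go back to Eisenbud and Robson [ER]. Lemma 3.1 is the usual division lemma, and Lemma 3.2 is close to an argument of Chamarie reproduced in [CSS, Lemma 2.6]. Lemma 3.3 is the kind of estimate that underlies the Ore conditions of microlocal algebra, which go back to Kashiwara (see [Li]). The choice of $b$ in Prop. 3.4 is an unlocalized form of the idea of [CSS, Props. 3.4, 3.5, 3.9]. All of these steps are proved here in full.

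**Notation:** Rings have a unit element, and modules are left modules. A *noetherian domain* $A$ is a left and right noetherian ring without zero divisors, and $D$ denotes its skew-field of fractions. Any finitely many elements of $D$ can be written as $x_iy^{-1}$ with $x_i,y\in A$, and $D$ is the injective hull of $A$ [Ste, Chap. II]. A module is *torsion* if each of its elements is killed by a non-zero element of $A$. A submodule is *essential* if it has non-zero intersection with every non-zero submodule. The injective hull of $N$ is written $E(N)$.

## 1. Pseudo-null modules

Let $A$ be a noetherian domain. As in [CSS, Def. 1.5], a module $N$ is called *pseudo-null* if

$$\operatorname{Hom}_A\big(N,\;D\oplus E(D/A)\big)=0 .$$

The second argument is injective, so the pseudo-null modules are closed under submodules, quotients and extensions. Hence a finitely generated module $M$ has a largest pseudo-null submodule $M_{\mathrm o}$, and $M/M_{\mathrm o}$ has no non-zero pseudo-null submodule.

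**Lemma 1.1.** *If a torsion module $N$ is not pseudo-null, then some non-zero submodule of $D/A$ is a subquotient of $N$.*

*Proof.* As $N$ is torsion, $\operatorname{Hom}_A(N,D)=0$. So there is a non-zero map $N\to E(D/A)$. Its image has non-zero intersection with the essential submodule $D/A$. □

**Definition 1.2.** Two modules are *coprime* if every module which is a subquotient of both is pseudo-null.

We shall consider the following axiom on $A$.

**(P)** *For every finitely generated torsion module $M$ and every non-zero left ideal $J$, there is a non-zero $b\in J$ such that $J/Ab$ is coprime to $M$.*

## 2. Essential extensions of cyclic modules

Throughout this section, $A$ is a noetherian domain satisfying (P).

**Proposition 2.1.** *Let $N$ be a finitely generated torsion module with no non-zero pseudo-null submodule. If $N$ has an essential cyclic submodule $Ax$, then $N/Ay$ is pseudo-null for some $y\in N$.*

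*Proof.* Consider the homomorphisms $\phi:I\to N$ with $\phi(1)=x$, where $I$ is a finitely generated submodule of $D$ containing $A$. There is one with $I=A$. Since $N$ is noetherian, we may choose one whose image is maximal. We claim that this $\phi$ is surjective.

Let $z\in N$. The left ideal $J=\{a\in A: az\in\phi(I)\}$ is non-zero because $N$ is torsion. By (P), choose $0\ne b\in J$ with $J/Ab$ coprime to $N$. Write $bz=\phi(c)$ with $c\in I$, and put $q=b^{-1}c\in D$. We shall extend $\phi$ to $I+Aq$ by sending $q$ to $z$. This is possible precisely when the homomorphism

$$\theta:\;K=\{a\in A: aq\in I\}\longrightarrow N,\qquad \theta(a)=az-\phi(aq),$$

is zero. Now $b\in K$ and $\theta(b)=0$. Moreover, for $a\in K$, we have $\theta(a)\in\phi(I)$ if and only if $a\in J$. Thus

$$\theta(K)\cap\phi(I)=\theta(K\cap J)$$

is a quotient of $(K\cap J)/Ab$, and so a subquotient of $J/Ab$. It is also a submodule of $N$. It is therefore pseudo-null, and hence zero. But $\phi(I)$ contains $Ax$ and so is essential in $N$, which forces $\theta=0$. Hence $\phi$ extends, and the maximality of $\phi(I)$ gives $z\in\phi(I)$. This proves the claim.

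Right multiplication by a common denominator identifies $I$ with a non-zero left ideal of $A$. So (P) provides $b'\in I$ with $I/Ab'$ coprime to $N$. The module $N/A\phi(b')$ is a quotient of both $I/Ab'$ and $N$, and we take $y=\phi(b')$. □

Let us call a module *good* if it contains a finite direct sum of cyclic submodules with pseudo-null quotient.

**Theorem 2.2.** *Every finitely generated torsion module $M$ with no non-zero pseudo-null submodule is good.*

*Proof.* We prove the following statement for all submodules $U\subseteq M$.

> $S(U)$: If $N\subseteq M$ is a submodule, $x\in N$, and $N/Ax$ embeds in $M/U$, then $N$ is good.

The theorem is the case $U=0$, $N=M$, $x=0$. By noetherian induction, we may assume $S(U')$ for all $U'\supsetneq U$.

Given $N$ and $x$ as in $S(U)$, choose a submodule $C\subseteq N$ maximal subject to $C\cap Ax=0$. Then $C$ embeds in $N/Ax$, and hence in $M/U$. It follows that, for every non-zero submodule $C'\subseteq C$,

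$$C/C'\ \text{ embeds in }\ M/U'\ \text{ for some }\ U'\supsetneq U. \tag{1}$$

In particular $C$ is good: either $C=0$, or we apply (1) and $S(U')$ with $C'$ a non-zero cyclic submodule of $C$.

By the maximality of $C$, the module $Ax$ maps isomorphically onto an essential submodule of $N/C$. Since $Ax$ has no non-zero pseudo-null submodule, neither has $N/C$. By Prop. 2.1, there is therefore a $y\in N$ such that, with $N'=Ay+C$, the quotient $N/N'$ is pseudo-null.

It remains to see that $N'$ is good. If $Ay\cap C=0$, then $N'=Ay\oplus C$ is good because $C$ is. Otherwise

$$N'/Ay\cong C/(Ay\cap C),$$

and $N'$ is good by (1) and $S(U')$. □

**Remark 2.3.** In this section we used only that the pseudo-null modules are closed under submodules, quotients and extensions. If they are replaced by the zero module alone, then (P) holds for every left and right principal ideal domain. So the same argument also proves the cyclic decomposition of torsion modules over such rings, which is the result quoted from [Ja] in [CSS].

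## 3. Filtered rings

In this section, $A$ is a ring with a decreasing ring filtration $A=F^0A\supseteq F^1A\supseteq\cdots$ satisfying two axioms:

(F1) the filtration is separated and complete;

(F2) the graded ring $R=\operatorname{gr}A$ is a commutative polynomial ring over a field, in finitely many homogeneous variables of positive degree.

For $a\neq0$, let $v(a)\geq 0$ be the largest $n$ with $a\in F^nA$, and let the *symbol* $\bar a$ be the class of $a$ in $\operatorname{gr}^{v(a)}A$. Put $v(0)=\infty$. Since $R$ is a domain, so is $A$, and we have $v(ab)=v(a)+v(b)$ and $\overline{ab}=\bar a\,\bar b$.

For a left ideal $J$, we write $\operatorname{gr}J$ for the graded ideal of $R$ whose non-zero homogeneous elements are the symbols of the non-zero elements of $J$. Thus $\operatorname{gr}(Ab)=R\bar b$.

**Lemma 3.1.** *Let $c_1,\dots,c_k\in A$ be non-zero, and let $X$ be an additive subgroup of $A$ containing $\sum Ac_i$. Suppose that the symbol of every non-zero element of $X$ lies in $\sum R\bar c_i$. Then every $z\in X$ can be written as $z=\sum a_ic_i$ with $v(a_i)\ge v(z)-v(c_i)$.*

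*Proof.* If $z\ne0$, write $\bar z$ as a homogeneous combination of the $\bar c_i$ and lift the coefficients. This gives $a_i'\in A$ with $v(a_i')\geq v(z)-v(c_i)$ such that $z'=z-\sum a_i'c_i\in X$ satisfies $v(z')>v(z)$. Repeat with $z'$ in place of $z$, and so on. The sums of the successive coefficients converge by (F1), and their limits are the required $a_i$. □

Since $R$ is noetherian, the lemma shows that every left ideal of $A$ is finitely generated. The axioms are left-right symmetric, so $A$ is a noetherian domain.

**Lemma 3.2.** *If $t,u\in A$ are non-zero, and $\bar t$ and $\bar u$ have no common prime factor, then no non-zero element of $D/A$ is killed by both $t$ and $u$.*

*Proof.* Let $q=xy^{-1}\in D$ satisfy $tq,uq\in A$. The group

$$X=\{z\in A:\ tz\in Ay,\ uz\in Ay\}$$

contains $x$ and $Ay$. If $0\neq z\in X$, then $\bar y$ divides both $\bar t\bar z$ and $\bar u\bar z$. As $R$ is factorial, $\bar y$ divides $\bar z$. Lemma 3.1 now gives $X=Ay$, and so $q\in A$. □

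Let $f\in R$ be non-zero and homogeneous. We say that a module is *$f$-torsion* if each of its elements is killed by an element of $A$ whose symbol is a power of $f$. This property passes to subquotients. Since symbols multiply, it also passes to extensions, and hence to finite sums of submodules.

**Lemma 3.3.** *If $I\subseteq J$ are left ideals with $f\cdot\operatorname{gr}J\subseteq\operatorname{gr}I$, then $J/I$ is $f$-torsion.*

*Proof.* Let $0\ne c\in J$. Replacing $J$ by $I+Ac$ preserves the hypothesis, so we may assume that $J=I+Ac$. Choose $c_1,\dots,c_k\in J$ whose symbols generate $\operatorname{gr}J$, and write $c_i\equiv r_ic \pmod I$ with $r_i\in A$. Choose an integer $n>\max_i v(c_i)$, and $t\in A$ with $\bar t=f$.

For $0\neq z\in J$, the symbol of $tz$ is the symbol of an element of $I$. Subtracting that element, we obtain $z'\in J$ with

$$z'\equiv tz \pmod I,\qquad v(z')\ge v(z)+v(t)+1 .$$

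(For $z=0$, take $z'=0$.) Doing this $n$ times, starting from $c$, we find $z\in J$ with $z\equiv t^nc\pmod I$ and $v(z)\ge nv(t)+n$. By Lemma 3.1, $z=\sum a_ic_i$ with all $v(a_i)>nv(t)$. Then $t^n-\sum a_ir_i$ has symbol $f^n$, and it kills the class of $c$ in $J/I$. □

**Proposition 3.4.** *The ring $A$ satisfies (P).*

*Proof.* Let $M=Aw_1+\dots+Aw_r$ be a torsion module. Choose $u_i\neq0$ with $u_iw_i=0$, and put $f=\bar u_1\cdots\bar u_r$. By Lemma 3.3, each $A/Au_i$ is $f$-torsion, and hence so is $M$.

Let $J$ be a non-zero left ideal, and let $h$ be the greatest common divisor of a finite set of non-zero homogeneous generators of $\operatorname{gr}J$. Divisors of homogeneous elements are homogeneous. So $\operatorname{gr}J=h\mathfrak a$, where the ideal $\mathfrak a$ has non-zero homogeneous generators with no common prime factor.

We claim that $\mathfrak a$ contains a non-zero homogeneous element $s$ prime to $f$. Let $\pi_1,\dots,\pi_l$ be the distinct prime factors of $f$, which are homogeneous of positive degree. If $l\le1$, one of the generators of $\mathfrak a$ will do. If $l\geq2$, choose for each $i$ a generator $g_i$ not divisible by $\pi_i$, and put $s_i=g_i\prod_{j\ne i}\pi_j$. The $s_i$ have positive degree, so there are integers $n_i\ge1$ for which $s=\sum s_i^{n_i}\in\mathfrak a$ is homogeneous. Each $\pi_i$ divides all terms of this sum except the $i$-th, and so does not divide $s$. This proves the claim.

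Now take $b\in J$ with $\bar b=hs$. Then

$$s\cdot\operatorname{gr}J\subseteq Rhs=\operatorname{gr}(Ab),$$

so $J/Ab$ is $s$-torsion by Lemma 3.3. A common subquotient of $J/Ab$ and $M$ is therefore both $s$-torsion and $f$-torsion. By Lemma 3.2, no non-zero submodule of $D/A$ has both these properties. So every such subquotient is pseudo-null by Lemma 1.1. □

## 4. Iwasawa algebras

Let $G$ be a compact $p$-adic Lie group of dimension $d$ which is *$p$-valued*, that is, which admits a $p$-valuation in the sense of [Laz, Chap. III, 2.1.2]. We use the following classical result.

**Theorem 4.1.** (Lazard) *The ring $\Lambda(G)$ has a separated and complete ring filtration $\Lambda(G)=F^0\supseteq F^1\supseteq\cdots$ whose graded ring is a polynomial ring $\mathbb{F}_p[X_0,\dots,X_d]$, with each $X_i$ homogeneous of positive degree.*

The precise references, all to [Laz, Chap. III], are as follows (see [Sch] for a textbook account). The group $G$ has finite rank (3.1.3, 3.1.9). Its $p$-valuation $\omega$ can be chosen to have rational values and an abelian graded Lie algebra (3.1.11, 3.1.12). If $g_1,\dots,g_d$ is an ordered basis of $G$, the finite values of $\omega$ then lie in $e^{-1}\mathbb{Z}$, where $e$ is a common denominator of the $\omega(g_i)$ (2.2.5, 2.2.6).

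The valuation $\omega$ defines a separated and complete filtration on $\Lambda(G)$, whose graded ring is the enveloping algebra of that Lie algebra (2.3.3). This is the polynomial ring over $\mathbb{F}_p$ on the symbols of $p,\,g_1-1,\dots,g_d-1$, which have degrees $1,\omega(g_1),\dots,\omega(g_d)$. Multiplying all degrees by $e$ gives the statement above.

*Proof of the Structure Theorem.* By Theorem 4.1, $\Lambda(G)$ satisfies (F1) and (F2). By §3, it is a noetherian domain satisfying (P). Theorem 2.2, applied to $M/M_{\mathrm o}$, gives a submodule

$$\Lambda(G)x_1\oplus\dots\oplus\Lambda(G)x_m\subseteq M/M_{\mathrm o}$$

with pseudo-null quotient. Let $L_i$ be the annihilator of $x_i$. Then $\Lambda(G)x_i\cong\Lambda(G)/L_i$, and $L_i\neq0$ because $M$ is torsion. □

## References

[B-CA] N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer, 1989.

[Ch] M. Chamarie, Modules sur les anneaux de Krull non commutatifs, in *Séminaire d'Algèbre P. Dubreil et M.-P. Malliavin*, Lecture Notes in Math. 1029, Springer, 1983, 283–310.

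[Co] J. Coates, Iwasawa algebras and arithmetic, Séminaire Bourbaki, Exp. 896, *Astérisque* 290 (2003), 37–52.

[CSS] J. Coates, P. Schneider, R. Sujatha, Modules over Iwasawa algebras, *J. Inst. Math. Jussieu* 2 (2003), 73–108. Numbered references are to the preprint arXiv:math/0110342.

[ER] D. Eisenbud, J. C. Robson, Modules over Dedekind prime rings, *J. Algebra* 16 (1970), 67–85.

[Ho] S. Howson, Structure of central torsion Iwasawa modules, *Bull. Soc. Math. France* 130 (2002), 507–535.

[Ja] N. Jacobson, *The Theory of Rings*, Math. Surveys 2, Amer. Math. Soc., 1943.

[Laz] M. Lazard, Groupes analytiques $p$-adiques, *Publ. Math. IHÉS* 26 (1965), 389–603.

[Li] H. Li, Lifting Ore sets of Noetherian filtered rings and applications, *J. Algebra* 179 (1996), 686–703.

[LVO] H. Li, F. van Oystaeyen, *Zariskian Filtrations*, Kluwer, 1996.

[Sch] P. Schneider, *$p$-Adic Lie Groups*, Grundlehren Math. Wiss. 344, Springer, 2011.

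[Ste] B. Stenström, *Rings of Quotients*, Springer, 1975.

[Ven] O. Venjakob, On the structure theory of the Iwasawa algebra of a $p$-adic Lie group, *J. Eur. Math. Soc.* 4 (2002), 271–311.
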